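\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\shE}{\mathcal{E}}
\newcommand{\shF}{\mathcal{F}}
\newcommand{\shS}{\mathcal{S}}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\Syz}{\operatorname{Syz}}
\newcommand{\lto}{\longrightarrow}

\begin{document}

\title{Syzygies on a Line and the Weak Lefschetz Property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A=K[X,Y,Z]/(f_1,\ldots,f_n)$ be a graded Artinian algebra with
semistable syzygy bundle. Brenner and Kaid proved that $A$ has the
Weak Lefschetz property exactly when the twists in the generic
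splitting type of this bundle differ by at most one. We deduce their
theorem from the Hilbert series of $A$ modulo a linear form, without
higher cohomology and without duality. We also reprove the Weak
Lefschetz property for complete intersections, and for almost complete
intersections whose syzygy bundle is not semistable. For these two
results one differentiation replaces the Grauert--M\"ulich Theorem and
the case analysis of Harder--Narasimhan filtrations.
\end{abstract}

\maketitle

Mathematics Subject Classification (2020): primary: 13E10, 13D02,
secondary: 13D40, 14J60.

Keywords: Weak Lefschetz property, syzygy bundle, splitting type,
Hilbert series, almost complete intersection.

\section{Introduction}

Let $K$ be an algebraically closed field of characteristic zero and
put $R:=K[X,Y,Z]$. Let $f_1,\ldots,f_n$ be non-zero forms of degrees
$d_i\geq 1$ which generate, not necessarily minimally, an
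$R_+$-primary ideal $I$. Their \emph{syzygy bundle}
$\shS=\Syz(f_1,\ldots,f_n)$ on $\PP^2$ is defined by the exact
sequence
\begin{equation}\label{def}
0\lto \shS\lto \bigoplus_{i=1}^n\O(-d_i)
\xrightarrow{\,f_1,\ldots,f_n\,}\O\lto 0 .
\end{equation}
It has rank $r:=n-1\geq 2$ and slope (degree divided by rank)
$-\beta$, where $\beta:=(d_1+\cdots+d_n)/r$. It is \emph{semistable}
if no non-zero subsheaf has slope larger than $-\beta$. On a line
$L=V_+(\ell)$ we write
\[
\shS|_L\cong \O_L(-b_1)\oplus\cdots\oplus\O_L(-b_r),\qquad
b_1\leq\ldots\leq b_r ,
\]
so that $\beta$ is the mean of the $b_j$. The algebra $A:=R/I$ has the
\emph{Weak Lefschetz property} (WLP) if, for generic $\ell$, each of
the maps
\[
\mu_k\colon A_{k-1}\xrightarrow{\ \cdot\ell\ }A_k,\qquad k\geq 1,
\]
is injective or surjective.

Harima, Migliore, Nagel and Watanabe used the syzygy bundle to prove
WLP for $n=3$ \cite[Theorem 2.3]{HMNW}. The main theorem of Brenner
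and Kaid \cite[Theorem 2.2]{BK} treats every $n$: if $\shS$ is
semistable, then $A$ has WLP if and only if $b_r-b_1\leq 1$ on a
generic line. Theirs is the only proof of the general statement that
we know. It identifies $A_k$ with $H^1(\PP^2,\shS(k))$ and follows the
restriction sequence as far as $H^2$. It then uses Serre duality on
$L$ and on $\PP^2$, the semistability of both $\shS$ and $\shS^*$, and
a twist chosen to satisfy four inequalities.

Our proof of this theorem (Theorem \ref{main}) needs none of these
steps. The map which fails is always $\mu_{b_1}$. It is not injective
because a syzygy of least degree on $L$ does not lift to the plane. It
is not surjective because the term $t^{b_r}$ does not cancel in the
numerator of the Hilbert series of $A/\ell A$.

The two facts on which this rests (Proposition \ref{basic}) are
standard, and related arguments are known for special ideals. The
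syzygies of the restricted forms are used in \cite{HMNW} and
\cite[Section 5]{MM}. The top degree of $A/\ell A$ is compared with
the splitting type by Schenck and Seceleanu \cite{SS} for powers of
linear forms. Cook and Nagel \cite[Section 4]{CN} do the same for
monomial almost complete intersections, also in positive
characteristic. For forms of equal degree, syzygies on a hyperplane
are related to the failure of WLP in \cite{MMO} and \cite{DIV}. What
we add is the observation that these facts and the bound
$d_i\leq\beta$ already give the whole theorem.

The rest of the paper is not needed for Theorem \ref{main}. It
recovers by the same method the theorem on complete intersections
(Corollary \ref{ci}) and the second theorem of Brenner and Kaid, on
almost complete intersections (Theorem \ref{aci}).

\section{Splitting type on a line and the Weak Lefschetz property}

Fix any linear form $\ell\neq 0$ and put $B:=R/(\ell)$, a polynomial
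ring in two variables. A \emph{syzygy of degree $k$} is a tuple of
forms $g_i\in R_{k-d_i}$ with $\sum g_if_i=0$, that is, a global
section of $\shS(k)$. \emph{Syzygies on $L$} are defined in the same
way over $B$. A syzygy on $L$ \emph{lifts} if it is the reduction of a
syzygy over $R$.

The sequence \eqref{def} consists of vector bundles, so it stays exact
on $L$. Hence the syzygies on $L$ form the module
$\bigoplus_k\Gamma(L,\shS|_L(k))=\bigoplus_jB(-b_j)$, and
\[
0\lto\bigoplus_{j=1}^rB(-b_j)\lto\bigoplus_{i=1}^nB(-d_i)\lto B\lto
A/\ell A\lto 0
\]
is exact. Taking Hilbert series gives the identity of polynomials
\begin{equation}\label{hilb}
P(t):=1-\sum_{i=1}^nt^{d_i}+\sum_{j=1}^rt^{b_j}
=(1-t)^2\sum_{k\geq 0}\dim_K(A/\ell A)_k\,t^k .
\end{equation}
The right hand side has degree at least two and positive leading
coefficient. Therefore $\deg P$ is one of the $b_j$.

\begin{proposition}\label{basic}
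\leavevmode
\begin{enumerate}
\item The map $\mu_k$ is injective if and only if every syzygy of
degree $k$ on $L$ lifts.
\item The map $\mu_k$ is surjective if and only if $k\geq\deg P-1$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Consider the equations $\ell h=\sum g_if_i$ of degree $k$ in $R$.
The forms $h$ which occur represent the kernel of $\mu_k$, and the
tuples $(g_i)$ which occur represent the syzygies of degree $k$ on
$L$. In such an equation, $h=\sum h_if_i$ holds if and only if
$(g_i-\ell h_i)$ is a syzygy. So $h$ is zero in $A$ if and only if the
syzygy on $L$ given by $(g_i)$ lifts.

(2) The cokernel of $\mu_k$ is $(A/\ell A)_k$. By \eqref{hilb} the top
degree of $A/\ell A$ is $\deg P-2$. This algebra is generated in
degree one, so it is non-zero in every degree from $0$ to the top.
\end{proof}

For a generic line, the following statement is
\cite[Theorem 2.2]{BK}. The twists called $a_j$ there are our $-b_j$.

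\begin{theorem}\label{main}
Suppose that $\shS$ is semistable, and let $L=V_+(\ell)$ be any line.
\begin{enumerate}
\item If $b_r-b_1\leq 1$, then every $\mu_k$ is injective or
surjective.
\item If $b_r-b_1\geq 2$, then $\mu_{b_1}$ is neither injective nor
surjective.
\end{enumerate}
In particular, $A$ has WLP if and only if $b_r-b_1\leq 1$ on a generic
line.
\end{theorem}

\begin{proof}
We apply Proposition \ref{basic}.

(1) For $k<b_1$ there is no non-zero syzygy of degree $k$ on $L$, so
$\mu_k$ is injective. For $k\geq b_1$ we have
$k\geq b_r-1\geq\deg P-1$, so $\mu_k$ is surjective.

(2) The mean of the $b_j$ satisfies $b_1<\beta<b_r$. There is a
non-zero syzygy of degree $b_1$ on $L$. A lift of it would give a
subsheaf $\O(-b_1)\subset\shS$ of slope larger than $-\beta$. So
$\mu_{b_1}$ is not injective.

Each projection $\shS\to\O(-d_i)$ is non-zero, as the Koszul syzygies
show. Its kernel therefore has rank $r-1$ and degree at least
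$d_i-r\beta$. Semistability gives $d_i-r\beta\leq-(r-1)\beta$, that
is, $d_i\leq\beta<b_r$. Hence $t^{b_r}$ does not cancel in $P$, and
$\deg P=b_r\geq b_1+2$. So $\mu_{b_1}$ is not surjective.
\end{proof}

\begin{remark}\label{weak}
The characteristic of $K$ played no role so far. Part (1) does not use
semistability. Part (2) uses only two consequences of it: no non-zero
syzygy has degree below $\beta$, and no $f_i$ has degree above
$\beta$.
\end{remark}

For the applications we need a way to lift syzygies. The next lemma is
the rank one case of the descent step in the proof of the
Grauert--M\"ulich Theorem (cf.\ \cite[Chapter II, \S 2.1]{OSS}), and
the idea of differentiating with respect to the line comes from that
proof. In rank one it can be carried out directly on polynomials.

\begin{lemma}\label{lift}
Let $\shE$ be a vector bundle on $\PP^2$ which splits on a generic
line as $\O_L\oplus\bigoplus_j\O_L(-c_j)$ with all $c_j\geq 2$. Then
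$\Gamma(\PP^2,\shE)\neq 0$.
\end{lemma}

\begin{proof}
Choose a presentation of $\shE^*$ by direct sums of line bundles and
dualize it. This exhibits $\shE$, and also its restriction to every
line, as the kernel of a matrix $\Phi$ of forms. The sections of
$\shE(k)$ on the line $Z=uX+vY$ are thus the vectors $g$ of forms in
$X,Y$, of prescribed degrees, with
\[
\Phi(X,Y,uX+vY)\,g=0 .
\]
This is a linear system for the coefficients of $g$. Its rank at a
generic point $(u,v)\in K^2$ equals its rank over $K(u,v)$, where
$u,v$ are now indeterminates. So over $K(u,v)$ the solution space has
dimension $1$ for $k=0$ and dimension $2$ for $k=1$. Choose a solution
$g\neq 0$ for $k=0$ whose coefficients lie in $K[u,v]$ and have no
common factor. Then $Xg$ and $Yg$ span the solutions for $k=1$.

The derivation $D:=Y\partial_u-X\partial_v$ kills $X$, $Y$ and
$uX+vY$, so $Dg$ is a solution for $k=1$. Hence $Dg=\lambda g$ for a
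linear form $\lambda$ in $X,Y$ over $K(u,v)$. By Gauss's Lemma the
coefficients of $\lambda$ lie in $K[u,v]$. But $D$ lowers the degree
in $u,v$. Therefore $\lambda=0$ and $Dg=0$.

Identify $R$ with a subring of $K[u,v,X,Y]$ by $Z=uX+vY$. On the ring
$K[u,v,X^{\pm1},Y]=R[X^{-1}][v]$ the derivation $D$ is $-X\,d/dv$.
Since the characteristic is zero, the entries of $g$ lie in
$R[X^{-1}]$. By symmetry they lie in $R[Y^{-1}]$, and hence in $R$.
They are forms of the prescribed degrees and $\Phi g=0$, so $g$ is a
non-zero section of $\shE$.
\end{proof}

\begin{proposition}\label{early}
Let $\shS$ be any syzygy bundle and let $\ell$ be generic. If $k<b_2$
and $\mu_k$ is not injective, then $k=b_1=b_2-1$ and
$\Gamma(\PP^2,\shS(k))=0$.
\end{proposition}

\begin{proof}
The syzygies on $L$ of degree less than $b_2$ are multiples of a
single syzygy $g$ of degree $b_1$. One of degree $k$ does not lift, so
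$k\geq b_1$ and $g$ does not lift. A non-zero section of $\shS(b_1)$
would restrict on the generic line $L$ to a non-zero scalar multiple
of $g$. Hence $\Gamma(\PP^2,\shS(b_1))=0$. Lemma \ref{lift} for
$\shS(b_1)$ now forces $b_2\leq b_1+1$.
\end{proof}

\begin{corollary}[{\cite[Theorem 2.3]{HMNW}}]\label{ci}
If $n=3$, that is, if $A$ is a complete intersection, then $A$ has
WLP.
\end{corollary}

\begin{proof}
Let $\ell$ be generic. By Proposition \ref{early}, $\mu_k$ is
injective for $k\leq b_2-2$. Since $r=2$ we have $\deg P\leq b_2$, so
$\mu_k$ is surjective for $k\geq b_2-1$.
\end{proof}

\section{Almost complete intersections}

With four generators WLP can fail, as Brenner and Kaid discovered.

\begin{example}[{\cite[Example 3.1]{BK}}]\label{cubics}
Let $I=(X^3,Y^3,Z^3,XYZ)$. On the line $Z=uX+vY$ we have
\[
Z^3=u^3X^3+v^3Y^3+3uv\,XYZ .
\]
This syzygy of degree $3$ does not lift, because the four monomials
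are linearly independent in $R$. It also shows that they cannot span
the four-dimensional space $B_3$. So $\mu_3$ is neither injective nor
surjective.
\end{example}

The next result is \cite[Theorem 3.3]{BK}. The original proof treats
separately the three possible shapes of the Harder--Narasimhan
filtration of $\shS$. We start instead from a degree in which WLP
fails, and no cases arise.

\begin{theorem}\label{aci}
Let $n=4$. If $\shS$ is not semistable, then $A$ has WLP. More
precisely, if $\mu_k$ is neither injective nor surjective for generic
$\ell$, then $\shS$ is semistable and $(b_1,b_2,b_3)=(k,k+1,k+2)$.
\end{theorem}

\begin{proof}
For such a $k$, Propositions \ref{early} and \ref{basic}(2) give
\begin{equation}\label{squeeze}
b_2-1\leq k\leq\deg P-2 .
\end{equation}
Thus $\deg P>b_2$, and so $\deg P=b_3$. In degrees $\geq b_3$ the
polynomial $P$ equals $t^{b_3}-\sum_{d_i\geq b_3}t^{d_i}$. Its leading
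coefficient is positive, so $d_i<b_3$ for all $i$. The dual of
\eqref{def} gives the exact sequence
\[
0\lto\O(-b_3)\lto\bigoplus_{i=1}^4\O(d_i-b_3)\lto\shS^*(-b_3)\lto 0 .
\]
Since $H^1(\PP^2,\O(-b_3))=0$, we get
$\Gamma(\PP^2,\shS^*(-b_3))=0$. Lemma \ref{lift} for $\shS^*(-b_3)$
then forces $b_3=b_2+1$. Now \eqref{squeeze} says that $k=b_2-1$, and
Proposition \ref{early} gives $b_1=k$ and $\Gamma(\PP^2,\shS(k))=0$.

So $\shE:=\shS(k+1)$ has rank $3$ and degree $0$, and neither
$\shE(-1)$ nor $\shE^*(-1)$ has a non-zero section. A subsheaf
$\shF\subset\shE$ of rank $s$ and degree $c>0$ would give a non-zero
map $\O(c)\cong(\bigwedge^s\shF)^{**}\to\bigwedge^s\shE$, and hence a
non-zero section of $(\bigwedge^s\shE)(-1)$. This is impossible,
because $\bigwedge^s\shE$ is $\shE$, $\shE^*$ or $\O$. Therefore
$\shE$ is semistable, and so is $\shS$.
\end{proof}

In particular, the bundle of Example \ref{cubics} is semistable with
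$(b_1,b_2,b_3)=(3,4,5)$. The last example shows the cancellation which
semistability rules out in the proof of Theorem \ref{main}.

\begin{example}
For $I=(X^4,Y^4,Z^4,X^3Y^3Z^3)$ we have $\beta=7$, and
$(b_1,b_2,b_3)=(6,6,9)$ on a generic line \cite[Examples 3.4]{BK}. The
first non-zero syzygies over $R$ have degree $8>\beta$. However, the
generator of degree $9$ cancels $t^{b_3}$, which leaves
$P=1-3t^4+2t^6$. So $\mu_k$ is injective for $k\leq 5$ and surjective
for $k\geq 5$, although $b_3-b_1=3$. The condition $d_i\leq\beta$ in
Remark \ref{weak} can therefore not be omitted.
\end{example}

\end{document}
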